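\documentclass[12pt]{amsart}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\allowdisplaybreaks[1]
\theoremstyle{definition}
\newtheorem{theorem}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{remark}[equation]{Remark}
\newtheorem{exam}[equation]{Example}
\newtheorem{introthm}{Theorem}
\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\G}{\mathcal G}
\newcommand{\one}{\mathbf 1}
\newcommand{\bc}{\boldsymbol c}
\newcommand{\bs}{\boldsymbol s}
\newcommand{\bu}{\boldsymbol u}
\begin{document}

\title{Duality for multiple zeta functions with hook weights}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Nakasuji and Takeda recently lifted Stanley's duality to the Jack multiple zeta functions. The Jack weights of tableaux are built from a single function of the arm and the leg of a box. We replace it by an arbitrary nowhere vanishing function $b$, and we determine all $b$ for which a duality between conjugate shapes holds. The duality may be given by any linear map commuting with the permutations of the variables.
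The answer is a three-parameter elliptic family together with an explicit list of its degenerations. The list contains the Macdonald, Hall--Littlewood and Jack weights, and also the weights $z^{\lfloor h\theta\rfloor}$, where $h$ is the hook length and $\theta$ is any real number. For each weight in the list, one explicit invertible map gives the duality for all skew shapes. Conversely, the duality for hooks alone forces $b$ to be in the list. As special cases we obtain a lift of Macdonald's $(q,t)$-duality and the theorem of Nakasuji and Takeda.
\end{abstract}
\maketitle

\section{Introduction}\label{sec:intro}

\subsection{The Jack duality and our question}

For a semi-standard Young tableau $T=(m_{ij})$ of shape $\lambda/\mu$ and variables $\bs=(s_{ij})$, put $T^{\bs}=\prod m_{ij}^{s_{ij}}$. The sum of $T^{-\bs}$ over all $T$ is the Schur multiple zeta function of Nakasuji, Phuksuwan and Yamasaki \cite{npy}. Nakasuji and Takeda \cite{nt} inserted into this sum the weights of Stanley's tableau formula for the Jack symmetric functions \cite{st}. Their main theorem states that the resulting functions $\zeta^J_{\lambda/\mu}(\bs;\alpha)$ satisfy
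\begin{equation}\label{eq:nt}
(-1)^{|\lambda|-|\mu|}\,\omega_{-1/\alpha}\bigl(\zeta^J_{\lambda'/\mu'}(\bs';1/\alpha)\bigr)=\alpha^{-|\lambda|-|\mu|}\,\zeta^J_{\lambda/\mu}(\bs;\alpha).
\end{equation}
Here the primes denote transposition. The map $\omega_\beta$ acts on multiple zeta functions by adding up blocks of consecutive entries, a block of $k$ entries receiving the factor $\binom\beta k$.

The proof in \cite{nt} takes Stanley's duality for symmetric functions as its input. It therefore does not tell which property of the Jack weights is responsible for \eqref{eq:nt}, or which other weights share it. We answer this question for all weights that are made from a nowhere vanishing function of arms and legs.

\subsection{Multiple zeta functions with hook weights}

Let $\N=\{0,1,2,\ldots\}$. A \emph{hook weight} is any function $b:\N^2\to\C^\times$. Its conjugate is $b'(a,l)=1/b(l,a)$. We call $b(a,l)$ and $CA^aB^l\,b(a,l)$ \emph{equivalent} for $A,B,C\in\C^\times$.

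If a box $\square\in\lambda$ has arm $a$ and leg $l$, we put $b_\lambda(\square)=b(a,l)$. If $\square\notin\lambda$, we put $b_\lambda(\square)=1$. For $\mu\subset\lambda$, let $\mathcal R$ (resp.\ $\mathcal C$) be the set of boxes of $\lambda$ whose row (resp.\ column) meets $\lambda/\mu$. Following \cite[VI (6.24)]{mac}, we attach to a horizontal strip $\lambda/\mu$ the numbers
\[
\psi_{\lambda/\mu}=\prod_{\square\in\mathcal R\setminus\mathcal C}\frac{b_\mu(\square)}{b_\lambda(\square)},\qquad
\varphi_{\lambda/\mu}=\prod_{\square\in\mathcal C}\frac{b_\lambda(\square)}{b_\mu(\square)}.
\]
A tableau $T$ is a sequence of horizontal strips, and $\psi_T$, $\varphi_T$ denote the products over these strips. We define
\[
\zeta^P_{\lambda/\mu}(\bs;b)=\sum_T\frac{\psi_T}{T^{\bs}},\qquad \zeta^Q_{\lambda/\mu}(\bs;b)=\sum_T\frac{\varphi_T}{T^{\bs}}.
\]
The Jack and Macdonald weights are
\[
b_\alpha(a,l)=\frac{\alpha a+l+1}{\alpha a+\alpha+l},\qquad b_{q,t}(a,l)=\frac{1-q^at^{l+1}}{1-q^{a+1}t^l}.
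\]
They satisfy $b_\alpha'=b_{1/\alpha}$ and $b_{q,t}'=b_{t,q}$. For $b=b_\alpha$, both $\zeta^P$ and $\zeta^Q$ are constant multiples of $\zeta^J$.

As in \cite{nt}, multiple zeta functions are treated as symbols. Let $\mathfrak Z$ be the complex vector space with basis $\zeta(t_1,\ldots,t_\ell)$, where $t_1,\ldots,t_\ell$ are the sums of pairwise disjoint nonempty finite sets of the variables $s_{ij}$. We write $|t_k|$ for the number of variables in $t_k$. Sorting the tableaux by the relative order of their entries makes $\zeta^P_{\lambda/\mu}$ and $\zeta^Q_{\lambda/\mu}$ elements of $\mathfrak Z$ for $\mu\subsetneq\lambda$. A linear map $\omega:\mathfrak Z\to\mathfrak Z$ is \emph{natural} if it commutes with all permutations of the variables. The duality we study is
\begin{equation}\label{eq:dual}
\omega\bigl(\zeta^P_{\lambda'/\mu'}(\bs';b')\bigr)=\zeta^Q_{\lambda/\mu}(\bs;b).
\end{equation}

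Every function $\chi$ on compositions gives a natural map, which we call a \emph{merging map}:
\[
\Omega_\chi\,\zeta(t_1,\ldots,t_\ell)=\sum_{0=i_0<\cdots<i_m=\ell}\ \prod_{k=1}^m\chi\bigl(|t_{i_{k-1}+1}|,\ldots,|t_{i_k}|\bigr)\;\zeta(\bar t_1,\ldots,\bar t_m),
\]
where $\bar t_k=t_{i_{k-1}+1}+\cdots+t_{i_k}$. When $\chi$ depends only on the number of parts, these are the maps of Hoffman and Ihara \cite{hi}, and $\omega_\beta$ is one of them. For a hook weight $b$ we put
\begin{equation}\label{eq:chib}
w(n,r)=\prod_{j=0}^{r-1}b(n-1-j,j),\qquad
\chi_b(c_1,\ldots,c_k)=\prod_{i=1}^k(-1)^{c_i-1}w(c_i+\cdots+c_k,\,c_i),
\end{equation}
and $\Omega_b=\Omega_{\chi_b}$. This map is triangular with respect to the depth $\ell$, with nonzero diagonal entries. Hence it is invertible.

\subsection{The main result}

For a discrete subgroup $\Gamma\subset\C$ of rank $0$, $1$ or $2$, let $[x]=\sigma(x;\Gamma)$ be the Weierstrass sigma function. Write $h=a+l+1$ for the hook length, and $\one(\cdot)\in\{0,1\}$ for the indicator of a condition. Consider the following weights:
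\begin{align*}
&\text{(I)}&&\frac{[a\delta+(l+1)\kappa]}{[(a+1)\delta+l\kappa]}&&(\delta,\kappa\in\C,\ \delta-\kappa\notin\Gamma),\\
&\text{(II)}&&z^{\lfloor h\theta\rfloor}\left(\frac{1-t^hz^a}{1-t^hz^{a+1}}\right)^{\one(h\theta\in\Z)}&&(\theta\in\mathbb R,\ t\in\C,\ z\in\C\setminus\{0,1\}),\\
&\text{(III)}&&\left(\frac{\eta h+a}{\eta h+a+1}\right)^{\one(N\mid h)}&&(N\ge1,\ \eta\in\C),\\
&\text{(IV)}&&(1-t^{l+1})^{\one(a=0)}\quad\text{and its conjugate}&&(t\in\C).
\end{align*}
The parameters must be such that no numerator or denominator that actually occurs is zero. For $\alpha\ne1$, the Jack weight is (I) with $\Gamma=0$. For distinct nonzero $q,t$, the Macdonald weight is (II) with $\theta=0$ and $z=q/t$. The Schur weight $1$ is (II) with $\theta=t=0$. Family (III) comes from Uglov's limit of the Macdonald polynomials at roots of unity \cite{ug}, and (IV) consists of the Hall--Littlewood and $q$-Whittaker weights.

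Put $e_1=(1,0)$, $e_2=(0,1)$ and $e=(1,1)$. For $u\in\N^2$, put
\[
X(u)=\frac{b(u+e_1)}{b(u)},\qquad Y(u)=\frac{b(u+e_2)}{b(u)}.
\]

\begin{introthm}[Theorem \ref{thm:main}]\label{thm:A}
For a hook weight $b$, the following are equivalent.
\begin{enumerate}
\item Some natural map $\omega$ satisfies \eqref{eq:dual} whenever $\lambda$ is a hook and $\mu\subsetneq\lambda$.
\item The map $\omega=\Omega_b$ satisfies \eqref{eq:dual} for all $\mu\subsetneq\lambda$.
\item For all $u,v\in\N^2$, we have the addition formula
\begin{equation}\label{eq:add}
b(0)\,b(u+v+e)\bigl(X(u)-X(v)\bigr)=b(u+e_1)\,b(v+e_1)\bigl(Y(u)-Y(v)\bigr).
\end{equation}
\item The weight $b$ is equivalent to one of (I)--(IV).
\end{enumerate}
\end{introthm}

Thus the one-parameter duality \eqref{eq:nt} extends to a three-parameter elliptic family and its limits, and to no other hook weight. No genericity or regularity of $b$ is assumed.

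The implication (4)$\Rightarrow$(2) combines two earlier ideas. One is the factorization of coefficients along a chain of partitions, which is due to Nakasuji and Takeda \cite[Section~4]{nt}. The other is the Wronski relation of Noumi and Sano \cite{ns} for the elliptic Ruijsenaars operators \cite{ru}, which we use in place of Stanley's duality. The Ruijsenaars operators were interpreted as elliptic Pieri rules by Mironov, Morozov and Zenkevich \cite{mmz} and by van Diejen and G\"orbe \cite{dg}.

Most of our work is in the converse. For analytic functions, equations of the type \eqref{eq:add} were solved by Bruschi and Calogero \cite{bc} and by Braden and Buchstaber \cite{bb}; see also \cite{bsb} for Ruijsenaars' functional equation. These results do not apply to functions on $\N^2$, where (II) gives solutions depending discontinuously on a real parameter. To our knowledge, neither the classification nor the duality for the weights (II) with $\theta\notin\Z$ was known.

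\subsection{Further results}

The map in \eqref{eq:dual} is not unique, and $\Omega_{b_\alpha}$ is not the map used in \eqref{eq:nt}. The next theorem describes all the merging maps that can be used. Let $y_1,y_2,\ldots$ be commuting indeterminates, and put $y_{\bc}=y_{c_1}\cdots y_{c_k}$ for a composition $\bc=(c_1,\ldots,c_k)$. We write $\bc\models n$ if $c_1+\cdots+c_k=n$.

\begin{introthm}[Theorem \ref{thm:maps}]\label{thm:B}
Let $b$ satisfy the conditions of Theorem \ref{thm:A}. Then $\Omega_\chi$ satisfies \eqref{eq:dual} for all $\mu\subsetneq\lambda$ if and only if $\sum_{\bc\models n}\chi(\bc)y_{\bc}=\sum_{\bc\models n}\chi_b(\bc)y_{\bc}$ for every $n\ge1$.
\end{introthm}

For $b=b_\alpha$, this gives \eqref{eq:nt} exactly (Corollary \ref{cor:jack}). For $b=b_{q,t}$, we obtain a lift of Macdonald's duality by a map that respects the harmonic product (Corollary \ref{cor:mac}).

\subsection{Organization of the paper}

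Section \ref{sec:prelim} collects notation and the results we quote. Section \ref{sec:merge} turns the duality into an identity of matrices. We prove the duality for (I)--(IV) in Section \ref{sec:suff} and the converse in Section \ref{sec:nec}. Section \ref{sec:cases} contains Theorem \ref{thm:B} and the Jack and Macdonald cases.

\section{Preliminaries}\label{sec:prelim}

Fix a hook weight $b$. For a vertical strip $\lambda/\mu$, the number $\psi_{\lambda'/\mu'}$ formed with $b'$ equals
\[
\psi'_{\lambda/\mu}=\prod_{\square\in\mathcal C\setminus\mathcal R}\frac{b_\lambda(\square)}{b_\mu(\square)}.
\]
We define matrices $E_r$ and $H_r$ indexed by partitions. Put $E_r(\mu,\lambda)=\psi'_{\lambda/\mu}$ if $\lambda/\mu$ is a vertical strip with $r$ boxes, and $H_r(\mu,\lambda)=\varphi_{\lambda/\mu}$ if it is a horizontal strip with $r$ boxes. All other entries are $0$. In particular, $E_0=H_0$ is the identity. We write $E_{\bc}=E_{c_1}\cdots E_{c_k}$.

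\begin{lemma}\label{lem:gauge}
Let $\mathfrak n(\lambda)$ be the sum of the legs of $\lambda$, and put $d=\mathfrak n(\lambda)-\mathfrak n(\mu)$. Replacing $b$ by $CA^aB^lb$ multiplies $E_r(\mu,\lambda)$, $H_r(\mu,\lambda)$ and $w(n,r)$ by
\[
B^{d-\binom r2},\qquad C^rA^{\binom r2}B^{d},\qquad C^rA^{\binom n2-\binom{n-r}2}B^{\binom r2},
\]
respectively. It does not affect the validity of \eqref{eq:add}.
\end{lemma}

\begin{proof}
Legs change only in $\mathcal C$, and their total increase is $d$. In a vertical strip, each pair of boxes contributes $1$ to the increase of the legs in $\mathcal R$. In a horizontal strip, each pair of boxes contributes $1$ to the increase of the arms in $\mathcal C$, and $\mathcal C$ contains $r$ new boxes. This gives the first two factors. The remaining assertions follow by substitution.
\end{proof}

The function $[x]$ is odd and entire, and its zero set is $\Gamma$. Put $\wp=-(\log[x])''$ and $[x\pm y]=[x+y][x-y]$. We use the classical identities \cite[Chapter~XX]{ww}
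\begin{gather}
[x\pm A][y\pm B]-[x\pm B][y\pm A]=[x\pm y][A\pm B],\label{eq:three}\\
\wp(x)-\wp(y)=\frac{[y\pm x]}{[x]^2[y]^2},\qquad \wp'(x)=-\frac{[2x]}{[x]^4}.\label{eq:wp}
\end{gather}
We also use the uniformization of a cubic $y^2=4x^3+c_2x^2+c_1x+c_0$. For suitable $\Gamma$ and $x_0$, its nonsingular points are parametrized by $(\wp(\xi)+x_0,\wp'(\xi))$ with $\xi\in\C/\Gamma$. Three of them are cut out by a line exactly when their parameters add up to $0$. The ranks $2,1,0$ correspond to smooth, nodal and cuspidal cubics.

Put $[x]_k=[x][x+\delta]\cdots[x+(k-1)\delta]$ and $[x]_{-k}=1/[x-k\delta]_k$ for $k\ge0$. Let $\mathsf T_i$ be the shift $x_i\mapsto x_i+\delta$ on functions of $x_1,\ldots,x_L$, and put
\begin{align*}
\mathsf D_r&=\sum_{I\subset\{1,\ldots,L\},\ |I|=r}\mathsf A_I(x)\prod_{i\in I}\mathsf T_i,
&\mathsf A_I(x)&=\prod_{i\in I,\ j\notin I}\frac{[x_i-x_j+\kappa]}{[x_i-x_j]},
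\end{align*}
and $\mathsf H_r=\sum_{m\in\N^L,\ |m|=r}\mathsf B_m(x)\prod_i\mathsf T_i^{m_i}$, where
\[
\mathsf B_m(x)=\prod_{i<j}\frac{[x_i-x_j+(m_i-m_j)\delta]}{[x_i-x_j]}\prod_{i,j=1}^L\frac{[x_i-x_j+\kappa]_{m_i}}{[x_i-x_j+\delta]_{m_i}}.
\]

\begin{theorem}[Ruijsenaars \cite{ru}; Noumi and Sano {\cite[Theorem~1.2]{ns}}]\label{thm:ns}
The operators $\mathsf D_r$ commute with each other, and for $n\ge1$ we have
\[
\sum_{r=0}^n(-1)^r[r\kappa+(n-r)\delta]\,\mathsf D_r\mathsf H_{n-r}=0.
\]
\end{theorem}

\section{Merging maps and the one-step identity}\label{sec:merge}

In this section, we compare \eqref{eq:dual} with the matrix identity
\begin{equation}\label{eq:local}
H_n=\sum_{\bc\models n}\chi(\bc)E_{\bc}.
\end{equation}
For a chain $\bu:\mu=\lambda^{(0)}\subsetneq\cdots\subsetneq\lambda^{(m)}=\lambda$, let $\zeta(\bu)$ be the symbol whose $k$-th entry is the sum of the variables in $\lambda^{(k)}/\lambda^{(k-1)}$. Let $K=\sum_{n\ge1}K_n$ be a matrix such that $K_n(\mu,\lambda)=0$ unless $\mu\subset\lambda$ and $|\lambda/\mu|=n$. We put
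\[
\zeta_{\lambda/\mu}[K]=\sum_{\bu}\prod_{k=1}^mK(\lambda^{(k-1)},\lambda^{(k)})\;\zeta(\bu).
\]
With $E=\sum_{n\ge1}E_n$ and $H=\sum_{n\ge1}H_n$, the definitions read
\[
\zeta^P_{\lambda'/\mu'}(\bs';b')=\zeta_{\lambda/\mu}[E],\qquad\zeta^Q_{\lambda/\mu}(\bs;b)=\zeta_{\lambda/\mu}[H].
\]
The first lemma is the factorization argument of \cite[Section~4]{nt}, for a general $\chi$.

\begin{lemma}\label{lem:factor}
We have $\Omega_\chi\,\zeta_{\lambda/\mu}[K]=\zeta_{\lambda/\mu}[\widetilde K]$, where $\widetilde K_n=\sum_{\bc\models n}\chi(\bc)K_{c_1}\cdots K_{c_k}$. In particular, if \eqref{eq:local} holds for all $n$, then $\Omega_\chi$ satisfies \eqref{eq:dual} for all $\mu\subsetneq\lambda$.
\end{lemma}

\begin{proof}
The terms contributing to $\zeta(\bu)$ on the left come from the chains refining $\bu$. Such a chain is an independent choice of a chain from $\lambda^{(k-1)}$ to $\lambda^{(k)}$ for each $k$, and its contribution is a product over $k$. The sum of the $k$-th factor over all choices is $\widetilde K(\lambda^{(k-1)},\lambda^{(k)})$.
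\end{proof}

\begin{lemma}\label{lem:natural}
For each natural map $\omega$ there is a function $\chi$ such that \eqref{eq:dual} for a shape $\lambda/\mu$ implies the $(\mu,\lambda)$ entry of \eqref{eq:local}. If $\omega$ is a merging map, then $\chi$ is the function defining it.
\end{lemma}

\begin{proof}
The permutations of the variables act transitively on the symbols $\zeta(t_1,\ldots,t_\ell)$ with given $(|t_1|,\ldots,|t_\ell|)=\bc$. Hence the coefficient of $\zeta(t_1+\cdots+t_\ell)$ in $\omega\,\zeta(t_1,\ldots,t_\ell)$ is a number $\chi(\bc)$ depending only on $\bc$. Now compare the coefficients of $\zeta\bigl(\sum_{(i,j)\in\lambda/\mu}s_{ij}\bigr)$ in \eqref{eq:dual}.
\end{proof}

\begin{exam}
We have $\chi_b(1)=b(0,0)$, $\chi_b(1,1)=b(1,0)b(0,0)$ and $\chi_b(2)=-b(1,0)b(0,1)$. For $\lambda=(1,1)$,
\[
\zeta^P_{(2)}(\bs';b')=\frac{b(0,1)}{b(0,0)}\zeta(s_{11},s_{21})+\zeta(s_{11}+s_{21}).
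\]
Under $\Omega_b$ the two terms of depth one cancel. What remains is $b(0,0)b(0,1)\zeta(s_{11},s_{21})$, which is $\zeta^Q_{(1,1)}(\bs;b)$.
\end{exam}

\section{The duality for elliptic weights and their limits}\label{sec:suff}

In this section, we prove that the weights (I)--(IV) satisfy \eqref{eq:add} and the relations
\begin{equation}\label{eq:wronski}
E_rE_n=E_nE_r,\qquad H_n=\sum_{r=1}^n(-1)^{r-1}w(n,r)E_rH_{n-r}\qquad(n\ge1).
\end{equation}

\subsection{Elliptic weights}

We call the weight (I) \emph{generic} if $m\delta+n\kappa\notin\Gamma$ for all $(m,n)\in\Z^2\setminus\{0\}$.

\begin{lemma}\label{lem:ell}
A generic weight (I) satisfies \eqref{eq:wronski}.
\end{lemma}

\begin{proof}
Fix $L$ and consider partitions with at most $L$ parts. Put $x(\mu)=(\mu_i\delta-i\kappa)_{i=1}^L$ for $\mu\in\Z^L$. By genericity, $\mathsf A_I$ and $\mathsf B_m$ are finite at all these points. For a partition $\mu$, put
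\[
\Pi_\mu=\prod_{i<j}\frac{[(j-i+1)\kappa]_{\mu_i-\mu_j}}{[(j-i)\kappa]_{\mu_i-\mu_j}}.
\]
Let $\lambda=\mu+m$ be a partition with $m\in\N^L$. We claim that
\begin{equation}\label{eq:conj}
\mathsf B_m(x(\mu))=H_{|m|}(\mu,\lambda)\frac{\Pi_\lambda}{\Pi_\mu},\qquad
\mathsf A_I(x(\mu))=E_{|I|}(\mu,\lambda)\frac{\Pi_\lambda}{\Pi_\mu},
\end{equation}
the latter when $m$ is the indicator vector of $I$. For a pair $i<j$ write $y=x_i(\mu)-x_j(\mu)$. This pair contributes $[y+\kappa]_{m_i-m_j}/[y]_{m_i-m_j}$ to $\Pi_\lambda/\Pi_\mu$.

If $\lambda/\mu$ is not a horizontal strip, then $m_{i+1}>\mu_i-\mu_{i+1}$ for some $i$, and the factor $[x_{i+1}-x_i+\kappa]_{m_{i+1}}$ of $\mathsf B_m$ vanishes. Otherwise, a column $c$ with $\mu_j<c\le\lambda_j$ has length $j-1$ in $\mu$ and $j$ in $\lambda$. The boxes of these columns in row $j$ contribute $[\kappa]_{m_j}/[\delta]_{m_j}$ to $\varphi_{\lambda/\mu}$. Those in a row $i<j$ contribute
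\[
\prod_{c=\mu_j+1}^{\lambda_j}\frac{b(\lambda_i-c,j-i)}{b(\mu_i-c,j-i-1)}
=\frac{[y+(m_i-m_j)\delta+\kappa]_{m_j}}{[y+(m_i-m_j+1)\delta]_{m_j}}\cdot\frac{[-y+\kappa]_{m_j}}{[-y+\delta]_{m_j}}.
\]
Multiplying by $[y+\kappa]_{m_i-m_j}/[y]_{m_i-m_j}$ gives
\[
\frac{[y+(m_i-m_j)\delta]}{[y]}\cdot\frac{[y+\kappa]_{m_i}}{[y+\delta]_{m_i}}\cdot\frac{[-y+\kappa]_{m_j}}{[-y+\delta]_{m_j}}.
\]
This proves the first formula of \eqref{eq:conj}.

By telescoping in each column, $\psi'_{\lambda/\mu}$ is the product over $i<j$ with $i\notin I$ and $j\in I$ of
\[
\frac{b(\mu_i-\mu_j-1,j-i)}{b(\mu_i-\mu_j-1,j-i-1)}=\frac{[y-\delta+\kappa][y-\kappa]}{[y][y-\delta]}.
\]
After multiplication by $\Pi_\lambda/\Pi_\mu$, such a pair contributes $[-y+\kappa]/[-y]$. A pair with $i\in I$ and $j\notin I$ contributes $[y+\kappa]/[y]$, and the other pairs contribute $1$. This proves the second formula.

If adding a box to each row in $I$ does not give a partition, then $i\notin I$, $i+1\in I$ and $\mu_i=\mu_{i+1}$ for some $i$, so that $\mathsf A_I(x(\mu))=0$. Now take the coefficient of $\prod_i\mathsf T_i^{\lambda_i-\mu_i}$ in the identities of Theorem \ref{thm:ns}, and evaluate it at $x(\mu)$. Only partitions occur as intermediate points. Since $w(n,r)=[r\kappa+(n-r)\delta]/[n\delta]$, the formulas \eqref{eq:conj} give the $(\mu,\lambda)$ entries of \eqref{eq:wronski}. As $L$ is arbitrary, the lemma follows.
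\end{proof}

Next let $b$ be given by (I). Put $x=a\delta+l\kappa$ for $u=(a,l)$, and define $x'$ from $v$ in the same way. Then
\[
X(u)=\frac{[x+\delta+\kappa][x+\delta]}{[x+2\delta][x+\kappa]},\qquad Y(u)=\frac{[x+2\kappa][x+\delta]}{[x+\delta+\kappa][x+\kappa]},
\]
and \eqref{eq:three} gives
\begin{equation}\label{eq:diff}
\begin{aligned}
X(u)-X(v)&=\frac{[\delta][\kappa-\delta][x-x'][x+x'+2\delta+\kappa]}{[x+2\delta][x+\kappa][x'+2\delta][x'+\kappa]},\\
Y(u)-Y(v)&=\frac{[\kappa][\kappa-\delta][x-x'][x+x'+\delta+2\kappa]}{[x+\delta+\kappa][x+\kappa][x'+\delta+\kappa][x'+\kappa]}.
\end{aligned}
\end{equation}
Since $b(u+v+e)=[x+x'+\delta+2\kappa]/[x+x'+2\delta+\kappa]$, the weight (I) satisfies \eqref{eq:add}.

\subsection{Limits}

\begin{prop}\label{prop:suff}
A weight $b$ equivalent to one of (I)--(IV) satisfies \eqref{eq:add} and \eqref{eq:wronski}. The map $\Omega_b$ satisfies \eqref{eq:dual} for all $\mu\subsetneq\lambda$.
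\end{prop}

\begin{proof}
By Lemma \ref{lem:gauge}, the relations \eqref{eq:add} and \eqref{eq:wronski} are invariant under equivalence. They consist of Laurent polynomial identities, each in finitely many values of $b$. So the hook weights satisfying them form a set that is closed under pointwise limits. This set contains the generic weights (I), and hence all weights (I).

For (II), we use a limit of theta functions that is familiar from the theory of stable envelopes \cite{ao}. Let $0<\varepsilon<1$ and $\Gamma=2\pi i\Z+\Z\log\varepsilon$. Then $[x]$ is the product of $\vartheta(e^x)$ and the exponential of a quadratic polynomial in $x$, where $\vartheta(y)=\prod_{k\ge0}(1-\varepsilon^ky)(1-\varepsilon^{k+1}/y)$. For $t\ne0$, choose $e^\kappa=\varepsilon^\theta t$ and $e^\delta=\varepsilon^\theta tz$. The formula (I) is then equivalent to $\Theta(\varepsilon^{h\theta}t^hz^a)$, where $\Theta(y)=\vartheta(y)/\vartheta(zy)$. Since $\Theta(\varepsilon y)=z\Theta(y)$, this equals
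\[
z^{\lfloor h\theta\rfloor}\,\Theta\bigl(\varepsilon^{h\theta-\lfloor h\theta\rfloor}t^hz^a\bigr),
\]
which tends to (II) as $\varepsilon\to0$. The approximating parameters can be made generic by arbitrarily small perturbations. The case $t=0$ is a further limit.

We obtain (III) from (II) by taking $\theta=1/N$, $z=e^\epsilon$, $t=e^{\eta\epsilon}$ and $\epsilon\to0$. We obtain (IV) from $b_{q,t}$ by letting $q\to0$ or $t\to0$.

Finally, iterating the second relation of \eqref{eq:wronski} gives \eqref{eq:local} with $\chi=\chi_b$. The last assertion follows from Lemma \ref{lem:factor}.
\end{proof}

\section{The classification of hook weights}\label{sec:nec}

In this section, we prove the converse. We write $h(u)=a+l+1$ for $u=(a,l)$, and call the set of $u$ with $h(u)=n$ the \emph{$n$-th diagonal}. The numbers
\[
p=\frac{b(2,0)b(0,0)}{b(1,0)^2},\qquad r=\frac{b(1,1)b(0,0)}{b(1,0)b(0,1)},\qquad s=\frac{b(0,2)b(0,0)}{b(0,1)^2}
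\]
are invariant under equivalence, and they determine the first three diagonals up to equivalence. We call $b$ \emph{normalized} if $b(0)=b(e_1)=b(e_2)=1$. In that case $(p,r,s)=(b(2,0),b(1,1),b(0,2))$.

\subsection{From the duality to the addition formula}

Let $V=\{(k,0):k\ge0\}\cup\{e_2\}$.

\begin{prop}\label{prop:add}
Condition (1) of Theorem \ref{thm:A} implies \eqref{eq:add} for all $u\in\N^2$ and $v\in V$.
\end{prop}

\begin{proof}
By Lemma \ref{lem:natural}, some $\chi$ satisfies the $(\mu,\lambda)$ entry of \eqref{eq:local} for all hooks $\lambda$. By Lemma \ref{lem:gauge}, we may assume that $b$ is normalized, after rescaling $\chi$.

Put $\beta_k=\prod_{i=0}^{k-1}b(i,0)$. For $k\ge1$, let $\chi_k^*$ be the sum of $\chi$ over the $k$ rearrangements of $(2,1^{k-1})$. A step that adds only a box of the first row has $\psi'=1$. Hence the shapes $(k+1)/\emptyset$ and $(k,1)/\emptyset$ give
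\begin{equation}\label{eq:chis}
\chi(1^{k+1})=\beta_{k+1},\qquad \chi^*_k=-\beta_{k+1}\sum_{i=0}^{k-1}Y(i,0).
\end{equation}
Now take $\mu=(a+1,1^l)$ and $\lambda=(a+k+1,1^{l+1})$. Then
\[
\varphi_{\lambda/\mu}=\beta_k\,b(0,l)\,\frac{b(a+k,l+1)}{b(a,l)}.
\]
The step that adds the new box of the first column has weight $b(0,l)Y(a+i,l)$ if this box is added alone, after $i$ boxes of the first row. It has weight $b(0,l)$ if this box is added together with a box of the first row. So \eqref{eq:local} and \eqref{eq:chis} give
\begin{equation}\label{eq:sum}
\frac{b(a+k,l+1)}{b(a,l)\,b(k,0)}=\sum_{i=0}^kY(a+i,l)-\sum_{i=0}^{k-1}Y(i,0).
\end{equation}
This is also true for $k=0$. Subtracting \eqref{eq:sum} for $(a+1,l,k)$ from \eqref{eq:sum} for $(a,l,k+1)$, we get
\[
\frac{b(a+k+1,l+1)}{b(a+1,l)\,b(k+1,0)}\bigl(X(a,l)-X(k,0)\bigr)=Y(a,l)-Y(k,0).
\]
This is \eqref{eq:add} for $v=(k,0)$.

It remains to treat $v=e_2$. By \eqref{eq:chis}, $\chi(1,1,1)=p$ and $\chi(1,2)+\chi(2,1)=-p(1+r)$. For the shape $(1^3)/\emptyset$, the entries of $E_{111}$, $E_{12}$, $E_{21}$ equal $s$ and that of $E_3$ equals $1$. Hence $\chi(3)=prs$.

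Take $\mu=(a+1,1^l)$ and $\lambda=(a+2,1^{l+2})$. Let $u=(a,l)$, and let $Y_0,Y_1,Y_2,Y_3$ be the values of $Y$ at $u,u+e_1,u+e_2,u+e$. Up to a common nonzero factor, the $(\mu,\lambda)$ entries are
\[
E_{111}=Y_0Y_2+Y_0Y_3+Y_1Y_3,\quad E_{12}=Y_0+Y_1Y_3,\quad E_{21}=Y_3+Y_0Y_2,\quad E_3=1.
\]
By \eqref{eq:sum} with $k=1$, the differences $E_{111}-E_{12}=Y_0(Y_2+Y_3-1)$ and $E_{111}-E_{21}=Y_3(Y_0+Y_1-1)$ both equal $b(a+1,l+2)/b(a,l)=X(u)Y_1Y_3$. Since $H_3(\mu,\lambda)=0$, the identity \eqref{eq:local} becomes $X(u)Y_1Y_3=r(E_{12}-s)$, that is,
\[
Y_1Y_3\bigl(X(u)-r\bigr)=r\bigl(Y(u)-s\bigr).
\]
This is \eqref{eq:add} for $v=e_2$.
\end{proof}

\subsection{Comparison with a model}

From now on, $b$ is a hook weight satisfying \eqref{eq:add} for $v\in V$. Put $Z(u)=(X(u),Y(u))$. As $b$ never vanishes, we have
\begin{equation}\label{eq:iff}
X(u)=X(v)\iff Y(u)=Y(v)\qquad(v\in V).
\end{equation}

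By a \emph{model} we mean a function $\tilde b:\N^2\to\C\cup\{\infty\}$ given by one of the formulas (I)--(IV) times $CA^aB^l$, where numerators and denominators are now allowed to vanish. A numerator and its denominator never vanish together. So, by perturbing $(\delta,\kappa)$, $t$ or $\eta$ and using Proposition \ref{prop:suff}, a model is a pointwise limit of hook weights satisfying \eqref{eq:add}.

Given a model, let $\G=\{u:\tilde b(u)=b(u)\}$. Our aim is to find a model with $\G=\N^2$. Such a model has no zeros or poles, so $b$ is then equivalent to one of (I)--(IV). We say that $u$ is \emph{settled} if $u,u+e_1,u+e_2\in\G$, and we put $R(m,n)=\{0,\ldots,m\}\times\{0,\ldots,n\}$.

\begin{lemma}\label{lem:prop}
Assume that $0$ is settled.
\begin{enumerate}
\item If $u$ and $v\in V$ are settled and $Z(u)\ne Z(v)$, then $u+v+e\in\G$.
\item Let $R(m,n)\subset\G$. If $(m+1,n)\in\G$, then $R(m+1,n)\subset\G$. If $(m,n+1)\in\G$, then $R(m,n+1)\subset\G$.
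\end{enumerate}
\end{lemma}

\begin{proof}
(1) By \eqref{eq:iff}, $X(u)\ne X(v)$. So \eqref{eq:add} expresses the value at $u+v+e$ as a function of values on $\G$, and this function is continuous at the values of $b$. Apply it to $b$ and to the weights approximating $\tilde b$.

(2) The case $v=0$ of \eqref{eq:add} reads
\[
b(0)\,b(u+e)\left(\frac1{b(u)}-\frac{X(0)}{b(u+e_1)}\right)=b(e_1)\left(\frac{b(u+e_2)}{b(u)}-Y(0)\right).
\]
It can always be solved for $1/b(u+e_1)$ and for $b(u+e_2)$. By the same continuity argument, if $\G$ contains $u$, $u+e$ and one of $u+e_1$, $u+e_2$, then it contains the other. Apply this successively to $u=(m,n-1),\ldots,(m,0)$, or to $u=(m-1,n),\ldots,(0,n)$.
\end{proof}

We next describe the \emph{periodic models} with period $N\ge2$ and parameter $z\in\C^\times$.
\begin{itemize}
\item For $z\ne1$, take (II) with $t\ne0$ and $\theta=M/N$, where $0<M<N$ and $\gcd(M,N)=1$. Put $x(u)=t^hz^a$ and $g(x)=z(1-x)/(1-zx)$.
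\item For $z=1$, take (III). Put $x(u)=\eta h+a$ and $g(x)=x/(x+1)$.
\end{itemize}
The map $g$ is a bijection onto $(\C\cup\{\infty\})\setminus\{1,z\}$, from $\C^\times$ in the first case and from $\C$ in the second. The model is constant on the diagonals with $N\nmid h$. If $N\mid h(u)$, then $\tilde b(u)$ is $g(x(u))$ times the constant on the preceding diagonal, and the constant on the next diagonal is $z$ times that constant. So the settled points are of three types:
\begin{equation}\label{eq:types}
\begin{array}{ll}
h(u)\equiv-1\pmod N:&X(u)=g(x(u+e_1))\ne Y(u)=g(x(u+e_2)),\\[2pt]
h(u)\equiv0\pmod N:&X(u)=Y(u)=z/g(x(u))\notin\{1,z\},\\[2pt]
\text{otherwise}:&X(u)=Y(u)\in\{1,z\}.
\end{array}
\end{equation}
In particular, settled points of different types have different values of $Z$.

\begin{lemma}\label{lem:mob}
Let $\gamma_0,\ldots,\gamma_{N-1}\in\C^\times$ be not all equal, and suppose that
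\begin{equation}\label{eq:mob}
\gamma_a=1+z-z/\gamma_{a+1}\qquad(0\le a\le N-2).
\end{equation}
Then $t\ne0$ or $\eta$ can be chosen so that $g(x(a,N-1-a))=\gamma_a$ for all $a$.
\end{lemma}

\begin{proof}
The M\"obius map $\gamma\mapsto1+z-z/\gamma$ fixes $1$ and $z$, so $\gamma_0\notin\{1,z\}$. Choose the parameter so that the assertion holds for $a=0$. The numbers $g(x(a,N-1-a))$ also satisfy \eqref{eq:mob}, and the M\"obius map is injective.
\end{proof}

\subsection{The case where $p,r,s$ are not all equal}

In the last case of the next proof we recover a cubic curve from a few initial values, as in the theory of elliptic nets \cite{stange}.

\begin{prop}\label{prop:caseA}
If $p,r,s$ are not all equal, then $b$ is equivalent to one of (I)--(IV).
\end{prop}

\begin{proof}
Normalize $b$. Then $Z(0)=(1,1)$, $Z(e_1)=(p,r)$ and $Z(e_2)=(r,s)$. By \eqref{eq:iff}, none of $p,r,s$ is $1$, and $p\ne r\ne s$. From \eqref{eq:add} with $v=0$ we get
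\begin{equation}\label{eq:b21}
b(2,1)=\frac{p(r-1)}{p-1},\qquad b(1,2)=\frac{r(s-1)}{r-1}.
\end{equation}

Suppose that a model agrees with $b$ on the first three diagonals. Since $Z(0)$, $Z(e_1)$, $Z(e_2)$ are distinct, Lemma \ref{lem:prop}(1) gives $R(2,2)\subset\G$. If $R(m,n)\subset\G$ with $m,n\ge2$, then $u=(m-1,n-1)$ is settled, and Lemma \ref{lem:prop} gives
\begin{equation}\label{eq:grow}
Z(u)\ne Z(e_1)\ \Rightarrow\ R(m+1,n)\subset\G,\qquad Z(u)\ne Z(e_2)\ \Rightarrow\ R(m,n+1)\subset\G.
\end{equation}
These statements remain true when $b$ is replaced by an equivalent weight. We distinguish four cases.

\smallskip
\emph{Case 1: $s=r^2-r+1$.} By \eqref{eq:b21}, $Y(e)=r=Y(e_1)$. Hence $X(e)=p$, which means $p=2-1/r$. With $t=1/r-1\ne0$ we get
\[
(p,r,s)=\left(1-t,\ \frac1{1+t},\ \frac{1+t+t^2}{(1+t)^2}\right).
\]
This is the triple of the model $(1-t^{l+1})^{\one(a=0)}$. Replace $b$ by the equivalent weight that agrees with this model on the first three diagonals. A settled point $(1,l)$ has $Z=(1,1)$, whereas $X(e_2)=1/(1-t^2)\ne1$. So \eqref{eq:grow} gives $R(2,n)\subset\G$ for all $n$.

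Suppose that $b(a,l)=1$ for some $a\ge2$ and all $l$. Then $Y(a,l)=1=Y(e_1)$, so $X(a,l)=X(e_1)=1$ by \eqref{eq:iff}. Thus $b(a+1,l)=1$ for all $l$. By induction, $\G=\N^2$.

\smallskip
\emph{Case 2: $r^2/p=r^2-r+1$.} Conjugation transposes $u$ and $v$, and replaces $(X,Y)$ by $(1/Y,1/X)$. It preserves \eqref{eq:add}. So $b'$ satisfies \eqref{eq:add} for $v\in\{0,e_1,e_2\}$, and these are the only values of $v$ used in Case 1. The triple of $b'$ is $(1/s,1/r,1/p)$, so Case 1 applies to $b'$.

\smallskip
\emph{Case 3: $b(2,1)=b(1,2)$ or $ps=r^2$.} In the first situation, put $N=3$ and $z=b(2,1)$. By \eqref{eq:b21}, the numbers $(\gamma_0,\gamma_1,\gamma_2)=(s,r,p)$ satisfy \eqref{eq:mob}.

In the second situation, put $N=2$. Let $\gamma_1$ be a root of $p\gamma_1^2-p(1+1/r)\gamma_1+1=0$, and put $\gamma_0=p\gamma_1/r$ and $z=p\gamma_1^2$. Then $\gamma_0\ne\gamma_1$ and \eqref{eq:mob} holds. Replace $b$ by $\gamma_1^a\gamma_0^lb$, whose first three diagonals are $(1)$, $(\gamma_0,\gamma_1)$ and $(z,z,z)$.

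In both situations, Lemma \ref{lem:mob} gives a periodic model (with $M=1$) agreeing with $b$ on the first three diagonals. Suppose that $Z(u)=Z(e_i)$ in \eqref{eq:grow}. By \eqref{eq:types} and the injectivity of $g$, we have $h(u)\equiv2\pmod N$ and $x(u)=x(e_i)$. Hence $N\mid h(u-e)$. Moreover $x(u-e)\in\{1,z^{-1}\}$ if $z\ne1$, and $x(u-e)\in\{0,-1\}$ if $z=1$. Thus $\tilde b(u-e)\in\{0,\infty\}$, contrary to $u-e\in\G$. So both implications of \eqref{eq:grow} always apply, and $\G=\N^2$.

\smallskip
\emph{Case 4: none of the above.} Consider the linear system
\begin{equation}\label{eq:lin}
(1-1/p)x_1-(1-1/r)x_2=1,\qquad (r-1)x_1+(1-s)x_2=r^2.
\end{equation}
By \eqref{eq:b21}, its determinant is
\[
\Delta=\frac{(p-1)(r-1)}{pr}\bigl(b(2,1)-b(1,2)\bigr)\ne0.
\]
Its solution satisfies $\Delta x_1=r^2-r+1-s$ and $\Delta x_2=r^2-r+1-r^2/p$. Therefore $0,x_1,x_2$ are distinct.

Let $\ell(x)$ be the affine function with $\ell(x_1)=x_1(x_1-x_2)$ and $\ell(x_2)=x_2(x_1-x_2)/r$. Its slope is $x_1-x_2/r$. On the cubic
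\[
y^2=4x(x-x_1)(x-x_2)+\ell(x)^2,
\]
the points $(x_1,\ell(x_1))$ and $(x_2,\ell(x_2))$ are nonsingular, because $y\ne0$ there. Let $\delta$ and $\kappa$ be their parameters. Then $\delta-\kappa\notin\Gamma$. The line through these points and the tangents at them are
\[
y=\ell(x),\qquad y=\ell(x)+2(x-x_1),\qquad y=\ell(x)-2r(x-x_2).
\]
Their third points of intersection with the cubic have the abscissas
\[
0,\qquad 1+x_2-x_2/r,\qquad r^2+(1-r)x_1.
\]
These points are nonsingular, since a line meets a singular point with multiplicity at least two. Using \eqref{eq:lin}, we obtain
\begin{align*}
\wp(\delta)-\wp(\delta+\kappa)&=x_1,&\wp(\delta)-\wp(2\delta)&=x_1/p,\\
\wp(\kappa)-\wp(\delta+\kappa)&=x_2,&\wp(\kappa)-\wp(2\kappa)&=sx_2,
\end{align*}
and $\wp'(\delta)/\wp'(\kappa)=rx_1/x_2$. By \eqref{eq:wp}, it follows that
\[
p=\frac{[2\delta+\kappa][\kappa][2\delta]^2}{[3\delta][\delta][\delta+\kappa]^2},\quad
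r=\frac{[\delta+2\kappa][2\delta][\kappa]}{[2\delta+\kappa][2\kappa][\delta]},\quad
s=\frac{[3\kappa][\kappa][\delta+\kappa]^2}{[\delta+2\kappa][\delta][2\kappa]^2},
\]
and that all these brackets are nonzero. This is the triple of (I). So a model of type (I) agrees with $b$ on the first three diagonals.

Suppose that $Z(u)=Z(e_i)$ in \eqref{eq:grow}, and apply \eqref{eq:diff} with $v=e_i$. The last brackets in the two numerators cannot both vanish, since $\delta-\kappa\notin\Gamma$. Hence $[x-x']=0$, where $x'\in\{\delta,\kappa\}$. But $\tilde b(u-e)$ is a nonzero multiple of $[x-\delta]/[x-\kappa]$, which contradicts $u-e\in\G$. Again $\G=\N^2$.
\end{proof}

\subsection{The case $p=r=s$}

Here $b$ is not determined by $p,r,s$, and we follow it up to its first nonconstant diagonal. Steps 2 and 3 below use a standard description of the sequences $\lfloor h\theta\rfloor$; compare \cite{gll}.

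\begin{prop}\label{prop:caseB}
If $p=r=s$, then $b$ is equivalent to (II) or (III).
\end{prop}

\begin{proof}
Normalize $b$. Let $N$ be the index of the first diagonal on which $b$ is not constant, so that $4\le N\le\infty$. For $h<N$, let $f_h$ be the value on the $h$-th diagonal. For $1\le j\le N-2$, put $\rho_j=f_{j+1}/f_j$ and $v_j=(j-1,0)$. Thus $f_1=f_2=\rho_1=1$. The formula \eqref{eq:add} becomes
\begin{equation}\label{eq:Aj}
b(u+v_j+e)\bigl(X(u)-\rho_j\bigr)=f_{j+1}\,b(u+e_1)\bigl(Y(u)-\rho_j\bigr).
\end{equation}
For $j=2$, it also holds with $e_2$ in place of $v_2=e_1$. In particular,
\begin{equation}\label{eq:F}
X(u)=Y(u)\ne\rho_j\quad\Longrightarrow\quad b(u+v_j+e)=f_{j+1}\,b(u+e_1).
\end{equation}
If $N<\infty$, we put $\gamma_a=b(a,N-1-a)/f_{N-1}$ for $0\le a\le N-1$.

\smallskip
\emph{Step 1. There is $z\in\C^\times$ with $\rho_j\in\{1,z\}$ for all $j$. If $N<\infty$, then \eqref{eq:mob} holds for this $z$.}

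Let $N=\infty$. By \eqref{eq:F}, the inequality $\rho_i\ne\rho_j$ implies $\rho_{i+1}\cdots\rho_{i+j}=\rho_1\cdots\rho_j$. If all $\rho_j$ are $1$, take $z=1$. Otherwise, let $k\ge2$ be minimal with $\rho_k\ne1$, and put $z=\rho_k$. If $\rho_i\ne1$, then the choices $j=1,\ldots,k-1$ give $\rho_{i+1}=\cdots=\rho_{i+k-1}=1$. In particular no two consecutive terms differ from $1$, so $\rho_{i-1}=1$. The pair $(i-1,k)$ now gives $\rho_i=z$.

Let $N<\infty$, and put $u_a=(a,N-2-a)$ for $0\le a\le N-2$. Then $Z(u_a)=(\gamma_{a+1},\gamma_a)$. If one $\gamma_a$ were equal to $\rho_j$, then all would be, by \eqref{eq:iff}. So none is, and \eqref{eq:Aj} gives
\begin{equation}\label{eq:Fj}
b(u_a+v_j+e)=f_{N-1}f_{j+1}F_j(a),\qquad F_j(a)=\gamma_{a+1}\frac{\gamma_a-\rho_j}{\gamma_{a+1}-\rho_j}.
\end{equation}
Since $u_a+e_1=u_{a+1}+e_2$, the two versions of this formula for $j=2$ show that $F_2(a)$ is a constant $\rho'\ne0$. This means that
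\begin{equation}\label{eq:mob2}
\gamma_a=\rho_2+\rho'-\rho_2\rho'/\gamma_{a+1}\qquad(0\le a\le N-2).
\end{equation}
The fixed points of this M\"obius recursion are $\rho_2$ and $\rho'$. As the $\gamma_a$ are not all equal, none of them is a fixed point.

We show that $\rho_2=1$ or $\rho'=1$. Assume $\rho_2\ne1$. Put $u=(1,N-2)$ and $u'=u+e_1=u_1+e$. By \eqref{eq:Fj}, $b(u'+e_1)=b(u'+e_2)=f_{N-1}\rho_2\rho'$. So $X(u')$ and $Y(u')$ have a common value $\xi$. Suppose that $\xi\ne1$. Then \eqref{eq:F} with $j=1$ gives $b(u'+e)=\xi b(u')$. The cases $j=1,2$ of \eqref{eq:Aj} at $u$ become
\[
\xi\bigl(X(u)-1\bigr)=Y(u)-1,\qquad \xi\bigl(X(u)-\rho_2\bigr)=\rho_2\bigl(Y(u)-\rho_2\bigr).
\]
Eliminating $Y(u)$, we get $\xi X(u)=\rho_2$. But $\xi X(u)=b(u'+e_1)/b(u)=\rho_2\rho'/\gamma_1$, so $\gamma_1=\rho'$, which is impossible. Hence $\xi=1$, that is, $F_1(1)=\rho_2\rho'$. This says that $\gamma_1=1+\rho_2\rho'-\rho_2\rho'/\gamma_2$. Comparing with \eqref{eq:mob2}, we get $(\rho_2-1)(\rho'-1)=0$, so $\rho'=1$.

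Put $z=\rho_2\rho'$. Then \eqref{eq:mob2} is \eqref{eq:mob}, and $F_1(a)=z$ for all $a$. Since $u+e_1=u_1+e$ and $u+e_2=u_0+e$ for $u=(1,N-2)$, we have $X(u)=Y(u)=z/\gamma_1\notin\{1,z\}$.

Suppose that $2\le j\le N-2$ and $\rho_{j-1}\in\{1,z\}$. Then \eqref{eq:F} gives $b(u+v_{j-1}+e)=f_jf_{N-1}z$. Since $u+v_{j-1}=u_0+v_j$, comparison with \eqref{eq:Fj} yields $\rho_jF_j(0)=z$. Substituting $\gamma_0\gamma_1=(1+z)\gamma_1-z$ turns this into $\gamma_1(\rho_j-1)(\rho_j-z)=0$. Step 1 follows by induction on $j$.

\smallskip
If $z=1$, then all $f_h$ equal $1$. For $N=\infty$, this is (II) with $\theta=t=0$. For $N<\infty$, we go directly to Step 4. In Steps 2 and 3 we assume $z\ne1$. Write $\rho_j=z^{\epsilon_j}$ with $\epsilon_j\in\{0,1\}$, and put $k_h=\epsilon_1+\cdots+\epsilon_{h-1}$, so that $f_h=z^{k_h}$.

\smallskip
\emph{Step 2. For $i,j\ge1$ with $i+j<N$, the number $d(i,j)=k_{i+j}-k_i-k_j$ is $0$ or $1$.}

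We use induction on $j$, starting from $d(i,1)=\epsilon_i$. Let $i+j+1<N$. We have $d(i,j+1)=d(i+1,j)-\epsilon_j+\epsilon_i$, so we may assume $\epsilon_i\ne\epsilon_j$. Then \eqref{eq:F} gives $f_{i+j+1}=f_{i+1}f_{j+1}$, that is, $z^{d(i+1,j)-\epsilon_j}=1$. The exponent lies in $\{-1,0,1\}$, so it is $0$. Hence $d(i,j+1)=\epsilon_i$.

\smallskip
\emph{Step 3. Determination of the $k_h$.}

Let $N=\infty$. By Step 2, $k_h$ is superadditive and $k_h+1$ is subadditive. By Fekete's lemma, $\theta=\lim k_h/h$ exists and $k_h\le h\theta\le k_h+1$. If $k_i=i\theta$ and $k_j+1=j\theta$ for some $i$ and $j$, then $k_{ij}\ge ij\theta\ge k_{ij}+1$, which is absurd. So either $k_h=\lfloor h\theta\rfloor$ for all $h$, or $k_h=-\lfloor-h\theta\rfloor-1$ for all $h$. Thus $b$ is equivalent to (II) with $t=0$ and parameters $(z,\theta)$ or $(1/z,-\theta)$. This settles the case $N=\infty$.

Let $N<\infty$. Suppose that $\rho_i\ne\rho_j$ with $i+j=N-1$ and $i>j\ge1$. Applying \eqref{eq:F} to two adjacent points of the $i$-th diagonal gives $\gamma_a=\gamma_{a+1}$ for some $a$. This is impossible, as no $\gamma_a$ is a fixed point. So $\epsilon_i=\epsilon_{N-1-i}$ for all $i$. With $M=k_{N-1}+1$, we get $0<M<N$ and
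\[
k_i+k_{N-i}=M-1\qquad(0<i<N).
\]
Extend $k$ to $\Z$ by $k_0=0$ and $k_{h+N}=k_h+M$. For $0<i<N$, we then have $d(i,0)=0$ and $d(i,N-i)=1$. For $N-i<j<N$, we have $d(i,j)=1-d(N-i,i+j-N)\in\{0,1\}$. Therefore
\[
iM-Nk_i=\sum_{j=0}^{N-1}d(i,j)\in\{1,\ldots,N-1\}\qquad(0<i<N).
\]
It follows that $\gcd(M,N)=1$ and $k_i=\lfloor iM/N\rfloor$.

\smallskip
\emph{Step 4. Conclusion for $N<\infty$.}

By the previous steps and Lemma \ref{lem:mob}, a periodic model of period $N$ agrees with $b$ on the first $N$ diagonals. The settled points $(N-3,1)$ and $0$ have different types in \eqref{eq:types}. By Lemma \ref{lem:prop}(1), we get $(N-2,2)\in\G$, and so $R(N-2,2)\subset\G$.

Suppose that $R(m,2)\subset\G$ with $m\ge N-2$. For $1\le a\le m-1$, the points $u=(a,1)$ and $v=(m-a,0)$ are settled, and $u+v+e=(m+1,2)$. For $a=N-3$, their types differ unless $m-N+4\equiv-1\pmod N$. In that event $m\ge N-1$, and we take $a=N-2$ instead. Then $h(u)\equiv0$ and $h(v)\equiv-2$, so the types differ. By Lemma \ref{lem:prop}, $R(m+1,2)\subset\G$. Hence $\G$ contains all $(a,l)$ with $l\le2$.

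Suppose that $\G$ contains all $(a,l)$ with $l\le n$, where $n\ge2$. There are arbitrarily large $m$ for which $u=(m-1,n-1)$ satisfies $h(u)\equiv-1\pmod N$. Since $N\ge4$, the point $e_2$ is of another type. Lemma \ref{lem:prop} gives $R(m,n+1)\subset\G$ for these $m$. By induction on $n$, we conclude that $\G=\N^2$.
\end{proof}

\begin{theorem}\label{thm:main}
For every hook weight, conditions (1)--(4) of Theorem \ref{thm:A} are equivalent.
\end{theorem}

\begin{proof}
By Proposition \ref{prop:suff}, (4) implies (2) and (3). Clearly (2) implies (1). Each of (1) and (3) implies \eqref{eq:add} for $v\in V$, the former by Proposition \ref{prop:add}. This in turn implies (4), by Propositions \ref{prop:caseA} and \ref{prop:caseB}.
\end{proof}

\section{The choice of the map and the Jack and Macdonald cases}\label{sec:cases}

In this section, we determine all merging maps that give the duality, and then specialize the weight.

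\begin{theorem}\label{thm:maps}
Let $b$ be equivalent to one of (I)--(IV). A merging map $\Omega_\chi$ satisfies \eqref{eq:dual} for all $\mu\subsetneq\lambda$ if and only if
\[
\sum_{\bc\models n}\chi(\bc)y_{\bc}=\sum_{\bc\models n}\chi_b(\bc)y_{\bc}\qquad(n\ge1)
\]
in $\C[y_1,y_2,\ldots]$.
\end{theorem}

\begin{proof}
By Lemmas \ref{lem:factor} and \ref{lem:natural}, the duality is equivalent to \eqref{eq:local}, which $\chi_b$ satisfies. The $E_r$ commute by Proposition \ref{prop:suff}, so it suffices to show that they are algebraically independent. For a partition $\nu$, the entry $E_\nu(\emptyset,\lambda)$ is a sum over the semi-standard tableaux of shape $\lambda'$ and content $\nu$. It vanishes unless $\lambda'$ dominates $\nu$, and it consists of one nonzero term if $\lambda'=\nu$. Hence the $E_\nu$ are linearly independent.
\end{proof}

We put $\mathcal E(x)=\sum_{n\ge0}E_nx^n$ and $\mathcal H(x)=\sum_{n\ge0}H_nx^n$.

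\begin{cor}[Nakasuji and Takeda \cite{nt}]\label{cor:jack}
The identity \eqref{eq:nt} holds.
\end{cor}

\begin{proof}
Both sides are rational in $\alpha$, so we may assume $\alpha>0$. For $b=b_\alpha$ we have $w(n,r)=(r+(n-r)\alpha)/(n\alpha)$. So \eqref{eq:wronski} says that the derivative of $\log\mathcal E(-x)+\alpha\log\mathcal H(x)$ is zero. Thus $\mathcal H(x)=\mathcal E(-x)^{-1/\alpha}$. This is \eqref{eq:local} with $\chi(c_1,\ldots,c_k)=(-1)^n\binom{-1/\alpha}k$, so \eqref{eq:dual} holds with $(-1)^{|\lambda|-|\mu|}\omega_{-1/\alpha}$ in place of $\omega$.

Let $c_\lambda=\prod(\alpha a+l+1)$ and $c'_\lambda=\prod(\alpha a+\alpha+l)$, the products being over the boxes of $\lambda$. Stanley's weight of a tableau, as used in \cite{nt}, is $c_\mu c'_\lambda\varphi_T=c'_\mu c_\lambda\psi_T$. Also $c_{\lambda'}(1/\alpha)=\alpha^{-|\lambda|}c'_\lambda(\alpha)$ and $c'_{\mu'}(1/\alpha)=\alpha^{-|\mu|}c_\mu(\alpha)$. Therefore
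\begin{align*}
\zeta^J_{\lambda/\mu}(\bs;\alpha)&=c_\mu c'_\lambda\,\zeta^Q_{\lambda/\mu}(\bs;b_\alpha),\\
\zeta^J_{\lambda'/\mu'}(\bs';1/\alpha)&=\alpha^{-|\lambda|-|\mu|}c_\mu c'_\lambda\,\zeta^P_{\lambda'/\mu'}(\bs';b'_\alpha),
\end{align*}
and \eqref{eq:nt} follows.
\end{proof}

Let $\exp$ and $\log$ be Hoffman's maps \cite{ho}. They are the merging maps with $\chi(c_1,\ldots,c_k)=1/k!$ and $(-1)^{k-1}/k$, respectively. Let $D_{t,q}$ be the map that multiplies a symbol by $(-1)^{n-1}(1-t^n)/(1-q^n)$ for each of its entries with $n$ variables.

\begin{cor}\label{cor:mac}
Let $q,t\in\C$ satisfy $q^mt^n\ne1$ for all $(m,n)\in\N^2\setminus\{0\}$. Then for all $\mu\subsetneq\lambda$,
\[
(\exp\circ D_{t,q}\circ\log)\bigl(\zeta^P_{\lambda'/\mu'}(\bs';b_{t,q})\bigr)=\zeta^Q_{\lambda/\mu}(\bs;b_{q,t}).
\]
\end{cor}

\begin{proof}
The weight $b_{q,t}$ is of type (II) or (IV), and $w(n,r)=(1-q^{n-r}t^r)/(1-q^n)$. So \eqref{eq:wronski} gives $\mathcal E(-x)\mathcal H(x)=\mathcal E(-tx)\mathcal H(qx)$. Hence the coefficient of $x^n$ in $\log\mathcal H(x)$ is $(-1)^{n-1}(1-t^n)/(1-q^n)$ times that in $\log\mathcal E(x)$. Now apply Lemma \ref{lem:factor} three times.
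\end{proof}

\begin{remark}
By \cite{ho}, the map $\exp$ carries the shuffle product to the harmonic product. Since $D_{t,q}$ respects the former, the map in Corollary \ref{cor:mac} respects the latter, for symbols in disjoint sets of variables. Sending $\zeta(t_1,\ldots,t_\ell)$ to the monomial quasi-symmetric function of index $(|t_1|,\ldots,|t_\ell|)$ therefore turns Corollary \ref{cor:mac} into Macdonald's duality \cite[VI (7.16)]{mac}. Extensions of such changes of alphabet beyond the ring of symmetric functions were studied by Krob, Leclerc and Thibon \cite{klt}.
\end{remark}

\end{document}
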